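# A short proof of higher regularity for parabolic equations with singular drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedlander and Vicol proved that Hölder continuous weak solutions of $\partial_t\theta-\Delta\theta+u\cdot\nabla\theta=0$, with a divergence-free drift one derivative rougher than $\theta$, are $C^{1,\delta}$ for positive time. We give a short elementary proof. The gradient, cut off in time, satisfies a pointwise inequality $f\le A+K\star f$, where $A$ is a constant and $\|K\|_{L^1}\le\frac12$. Every nonnegative $L^2$ function with this property is bounded by $2A$.

## 1. Introduction

Let $d\ge2$, and consider on $(0,\infty)\times\mathbb R^d$ the system
$$
\partial_t\theta-\Delta\theta+u\cdot\nabla\theta=0,\qquad u_j=\partial_iT_{ij}\theta,\qquad \nabla\cdot u=0. \tag{1}
$$
Repeated indices are summed. As in [6], the $T_{ij}$ are Calderón–Zygmund singular integrals of convolution type. We use only that they are *admissible*, by which we mean Fourier multipliers bounded on $L^p(\mathbb R^d)$ for all $2\le p<\infty$.

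A weak solution satisfies (1) in the sense of distributions. If $\theta(t)\in H^1$, then $u(t)\in L^2$, so $u\cdot\nabla\theta=\nabla\cdot(u\theta)$ is an integrable function of $x$.

**Theorem** (Friedlander–Vicol [6, Theorem 1]). *Let $\alpha\in(0,1)$, and let*
$$
\theta\in L^\infty((0,\infty);L^2)\cap L^2((0,\infty);\dot H^1)\cap L^\infty((0,\infty);C^\alpha)
$$
*be a weak solution of (1). Then $\theta\in L^\infty([t_0,\infty);C^{1,\delta}(\mathbb R^d))$ for every $t_0>0$ and every $\delta\in(0,1)$.*

### Previous work

The proof in [6] has two cases. For $\alpha>1/2$ it follows the Littlewood–Paley method of Constantin–Wu [2] and Constantin–Iyer–Wu [1]. For $\alpha\le1/2$ it estimates paraproducts in Chemin–Lerner spaces, iterates a gain of integrability until $\nabla\theta\in L^2_tL^\infty_x$, and finishes with higher-order energy estimates. The number of iterations grows without bound as $\alpha\to0$. I know of no other published proof of the theorem.

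Linear theory offers a second route. A divergence-free drift is the divergence of an antisymmetric matrix, so (1) can be put in divergence form. See Osada [10] and Seregin–Silvestre–Šverák–Zlatoš [11]. One can then invoke the Schauder theory for coefficients that are Hölder in space and measurable in time; see Lieberman [9] and Dong–Zhang [3]. A commented-out remark in the arXiv source of [6] already notes the link with divergence-form equations.

That route leaves the difficulty inside the cited theorem. The proof in [3] uses comparison problems on small cylinders, decay of mean oscillation, an iteration lemma and Campanato's theorem. One must also pass from a priori estimates to weak solutions.

More recently, Hao and Zhang [8] solved the linear equation with subcritical divergence-free distributional drift, using paraproducts, heat estimates in Besov spaces and a fixed point argument.

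### What is new

The contribution is the proof. Its main step takes the given weak solution from $\nabla\theta\in L^2_{t,x}$ to $\nabla\theta\in L^\infty_{t,x}$ by one pointwise inequality, (7) below, and one application of Young's inequality.

The proof treats all $\alpha$ at once, and gives every $\delta<1$ uniformly up to $t=\infty$. It needs no frequency decomposition, energy estimate, iteration over scales or integrability exponents, or approximating equation. No parabolic regularity theorem is quoted. Beyond basic real and Fourier analysis, it uses only the $L^p$ boundedness of the $T_{ij}$ and of the Riesz transforms [12].

The ingredients have classical sources. Subtracting a constant from the matrix potential of the drift is used in [5, 11]. The kernel in Lemma 1 is the one familiar from Levi's parametrix method [7, Chapter 1]. The statement of Proposition 2 is a special case of Schauder theory, and Lemma 3 is a weak form of a standard fact about singular integrals. All three are proved in full below. For the physical background of (1), see [4].

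## 2. The linear equation

Write $[f]_\beta=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\beta$ for $0<\beta\le1$. Vectors and matrices carry the Euclidean norm. Let $G_\tau(z)=(4\pi\tau)^{-d/2}e^{-|z|^2/4\tau}$ and $P_\tau f=G_\tau*f$. We use two facts:
$$
\int_{\mathbb R^d}|z|^s\,|\nabla^kG_\tau(z)|\,dz=c_{s,k}\,\tau^{(s-k)/2}\qquad(s\ge0), \tag{2}
$$
$$
[P_\tau f]_\beta\le C\,\tau^{-\beta/2-d/(2p)}\,\|f\|_p\qquad(2\le p\le\infty). \tag{3}
$$
Both follow by scaling from the case $\tau=1$. In that case (3) holds because Hölder's inequality bounds $P_1f$ and $\nabla P_1f$ by $C\|f\|_p$.

**Lemma 1.** *Let $B\in H^1(\mathbb R^d)$ be an antisymmetric matrix field with $[B]_\beta\le M$, and let $u_j=\partial_iB_{ij}$. Then for all $v\in H^1(\mathbb R^d)$ and $\tau>0$ we have, pointwise,*
$$
|\nabla P_\tau(u\cdot\nabla v)|\le k_\tau*|\nabla v|,\qquad\text{where } k_\tau(z)=M|z|^\beta|\nabla^2G_\tau(z)|.
$$

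*Proof.* Fix $x$, and suppose first that $v\in C_c^\infty$. An antisymmetric matrix is orthogonal to the Hessian of $v$, so
$$
u(y)\cdot\nabla v(y)=\partial_{y_i}\Big[\big(B_{ij}(y)-B_{ij}(x)\big)\,\partial_jv(y)\Big].
$$
Multiply by $\nabla G_\tau(x-y)$ and integrate by parts:
$$
\nabla P_\tau(u\cdot\nabla v)(x)=\int\nabla^2G_\tau(x-y)\,\big(B(y)-B(x)\big)\,\nabla v(y)\,dy .
$$
Since $u,k_\tau\in L^2$, both sides are continuous in $v\in H^1$. The identity therefore holds for all $v\in H^1$. Now use $|B(y)-B(x)|\le M|x-y|^\beta$. ∎

By (2), $\|k_\tau\|_1=c_{\beta,2}M\tau^{\beta/2-1}$. This is integrable at $\tau=0$ for every $\beta>0$, which is why no threshold on the Hölder exponent appears.

**Proposition 2.** *Let $I=(a,\infty)$ and $0<\delta<\beta<1$. Let $\theta,B\in L^2_{\rm loc}(I;H^1(\mathbb R^d))$, where $\theta$ is bounded, $B$ is antisymmetric, and $[B(t)]_\beta\le M$ for a.e. $t\in I$. Suppose that*
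$$
\partial_t\theta-\Delta\theta+u\cdot\nabla\theta=0,\qquad u_j=\partial_iB_{ij},
$$
*in the sense of distributions. Then $\theta\in L^\infty([b,\infty);C^{1,\delta})$ for every $b>a$.*

*Proof.* Take $\eta\in C_c^\infty(I)$ with $\eta=1$ on $[b,b+1]$, and set $w=\eta(t)\theta$. We will bound $\nabla w$ in $L^\infty_tC^\delta_x$ in terms of $d,\beta,\delta,M,\|\theta\|_\infty$ and $\|\eta\|_{C^1}$ only. Translating $\eta$ to the right then proves the proposition.

**Step 1: a pointwise inequality.** Extend all functions by zero to $t\le a$. For $\lambda>0$ put
$$
K(\tau,z)=\mathbf 1_{\tau>0}\,e^{-\lambda\tau}k_\tau(z).
$$
Then $\|K\|_{L^1(\mathbb R^{1+d})}=c_{\beta,2}M\,\Gamma(\beta/2)\,\lambda^{-\beta/2}$. Fix $\lambda$ so large that $\|K\|_1\le\frac12$.

On $\mathbb R^{1+d}$ we have
$$
(\partial_t-\Delta+\lambda)w=F:=g-u\cdot\nabla w,\qquad g:=(\eta'+\lambda\eta)\theta, \tag{4}
$$
with $g\in L^\infty$, $\nabla w\in L^2$ and $u\cdot\nabla w\in L^1$. Let $\star$ denote convolution in space and time. The fundamental solution $E=\mathbf 1_{\tau>0}e^{-\lambda\tau}G_\tau(z)$ and its spatial gradient lie in $L^1(\mathbb R^{1+d})$, by (2).

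Duhamel's formula $w=E\star F$ holds, because both sides are tempered solutions of (4) and the symbol $i\sigma+|\xi|^2+\lambda$ never vanishes. Hence $\nabla w=(\nabla E)\star F$, that is,
$$
\nabla w(t)=\int_0^\infty e^{-\lambda\tau}\,\nabla P_\tau F(t-\tau)\,d\tau\qquad\text{a.e.} \tag{5}
$$
By (2) and Lemma 1, for a.e. $s$ and all $\tau>0$,
$$
|\nabla P_\tau F(s)|\le c_{0,1}\,\tau^{-1/2}\|g\|_\infty+k_\tau*|\nabla w(s)|. \tag{6}
$$
Inserting (6) in (5) gives, with the constant $A=c_{0,1}\sqrt{\pi/\lambda}\,\|g\|_\infty$,
$$
|\nabla w|\le A+K\star|\nabla w|\qquad\text{a.e. on }\mathbb R^{1+d}. \tag{7}
$$

**Step 2: the gradient is bounded.** Let $h=(|\nabla w|-2A)_+$. It lies in $L^2(\mathbb R^{1+d})$, because $0\le h\le|\nabla w|$. Since $|\nabla w|\le2A+h$, $K\ge0$ and $\|K\|_1\le\frac12$, inequality (7) gives
$$
|\nabla w|\le 2A+K\star h .
$$
Thus $0\le h\le K\star h$. By Young's inequality $\|h\|_2\le\frac12\|h\|_2$, so $h=0$. This says that $|\nabla w|\le2A$ a.e.

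**Step 3: the gradient is Hölder continuous.** By Step 2 and (6),
$$
\|\nabla P_\tau F(s)\|_\infty\le C\big(\tau^{-1/2}+\tau^{\beta/2-1}\big).
$$
Write $\nabla P_\tau=P_{\tau/2}\nabla P_{\tau/2}$ in (5), and apply (3) with $p=\infty$. For a.e. $t$ we obtain
$$
[\nabla w(t)]_\delta\le C\int_0^\infty e^{-\lambda\tau}\,\tau^{-\delta/2}\big(\tau^{-1/2}+\tau^{\beta/2-1}\big)\,d\tau .
$$
The integral is finite because $\delta<\beta<1$. ∎

## 3. The nonlinear equation

To apply Proposition 2, we need to know that admissible operators almost preserve Hölder continuity.

**Lemma 3.** *Let $S$ be admissible and $0<\beta<\gamma\le1$. Then $[Sv]_\beta\le C\big(\|v\|_2+[v]_\gamma\big)$.*

*Proof.* Assume $\|v\|_2+[v]_\gamma\le1$. By (2) and $\int\Delta G_\tau=0$,
$$
\|\Delta P_\tau v\|_2\le C\tau^{-1},\qquad\|\Delta P_\tau v\|_\infty\le C\tau^{\gamma/2-1}.
$$
Hence $\|\Delta P_\tau v\|_p\le C\tau^{\gamma/2-\gamma/p-1}$ for $2\le p<\infty$. Since $\Delta P_\tau Sv=P_{\tau/2}\,S\,\Delta P_{\tau/2}v$, estimate (3) and the $L^p$ bound for $S$ give
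$$
[\Delta P_\tau Sv]_\beta\le C\tau^{\kappa-1},\qquad\kappa=\frac{\gamma-\beta}2-\frac{2\gamma+d}{2p}.
$$
Fix $p$ so large that $\kappa>0$. By (3) we also have $[P_1Sv]_\beta\le C\|Sv\|_2\le C$. The identity
$$
P_\varepsilon Sv=P_1Sv-\int_\varepsilon^1\Delta P_\tau Sv\,d\tau
$$
now gives $[P_\varepsilon Sv]_\beta\le C$ uniformly in $\varepsilon\in(0,1)$. As $\varepsilon\to0$, $P_\varepsilon Sv\to Sv$ in $L^2$, and so a.e. along a subsequence. Therefore $Sv$ has a representative satisfying the same bound. ∎

**Proof of the Theorem.** Define the antisymmetric matrix
$$
B_{ij}=S_{ij}\theta,\qquad S_{ij}=\Delta^{-1}\partial_i\partial_k\,T_{kj}-\Delta^{-1}\partial_j\partial_k\,T_{ki}.
$$
Up to sign, $\Delta^{-1}\partial_i\partial_k$ is a product of two Riesz transforms, so each $S_{ij}$ is admissible. In particular $B$, like $\theta$, lies in $L^2_{\rm loc}((0,\infty);H^1)$. Taking Fourier transforms shows that
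$$
\partial_iB_{ij}=u_j-\Delta^{-1}\partial_j(\nabla\cdot u)=u_j .
$$

By Lemma 3 with $\gamma=\alpha$, the seminorm $[B(t)]_{\alpha/2}$ is essentially bounded on $(0,\infty)$. Proposition 2, with $\beta=\alpha/2$, then shows that $\nabla\theta$ is bounded on $(t_0/2,\infty)\times\mathbb R^d$.

Now let $\delta\in(0,1)$ be arbitrary, and pick $\beta\in(\delta,1)$. By Lemma 3 with $\gamma=1$, the seminorm $[B(t)]_\beta$ is essentially bounded on $(t_0/2,\infty)$. Proposition 2 on that interval gives $\theta\in L^\infty([t_0,\infty);C^{1,\delta})$. ∎

**Remarks.**

1. The resulting bound depends only on $d,\alpha,\delta,t_0$, the operators $T_{ij}$, and the norm of $\theta$ in $L^\infty_t(L^2\cap C^\alpha)$. The hypothesis $\nabla\theta\in L^2_{t,x}$ is used only qualitatively and locally in time. The initial datum plays no role.

2. The proof also covers operators $T_{ij}$ that are not of convolution type, provided they are bounded on $L^2$, on $H^1$ and on $C^\gamma$ for all $\gamma\in(0,1)$. Apply Lemma 3 with $S=\Delta^{-1}\partial_i\partial_k$ and $v=T_{kj}\theta(t)$, and take $\delta<\beta<\gamma<1$ in the last paragraph.

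## References

1. P. Constantin, G. Iyer, J. Wu, *Global regularity for a modified critical dissipative quasi-geostrophic equation*, Indiana Univ. Math. J. 57 (2008); arXiv:0803.1318.
2. P. Constantin, J. Wu, *Regularity of Hölder continuous solutions of the supercritical quasi-geostrophic equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 25 (2008); arXiv:math/0701592.
3. H. Dong, H. Zhang, *The Schauder estimates for higher-order parabolic systems with time irregular coefficients*, arXiv:1307.5013.
4. S. Friedlander, W. Rusin, V. Vicol, *The magneto-geostrophic equations: a survey*, arXiv:1302.0925.
5. S. Friedlander, V. Vicol, *Global well-posedness for an advection-diffusion equation arising in magneto-geostrophic dynamics*, Ann. Inst. H. Poincaré Anal. Non Linéaire 28 (2011); arXiv:1007.1211.
6. S. Friedlander, V. Vicol, *Higher regularity of Hölder continuous solutions of parabolic equations with singular drift velocities*, J. Math. Fluid Mech. 14 (2012), 255–266; arXiv:1102.0585.
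7. A. Friedman, *Partial Differential Equations of Parabolic Type*, Prentice-Hall, 1964.
8. Z. Hao, X. Zhang, *SDEs with supercritical distributional drifts*, arXiv:2312.11145.
9. G. M. Lieberman, *Intermediate Schauder theory for second order parabolic equations IV: time irregularity and regularity*, Differential Integral Equations 5 (1992).
10. H. Osada, *Diffusion processes with generators of generalized divergence form*, J. Math. Kyoto Univ. 27 (1987).
11. G. Seregin, L. Silvestre, V. Šverák, A. Zlatoš, *On divergence-free drifts*, J. Differential Equations 252 (2012); arXiv:1010.6025.
12. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
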